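\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\past}{\mathcal{P}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oz}{\overline{z}}
\newcommand{\uz}{\underline{z}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title{Whitney extension of causal functionals}
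\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which data on a set of paths are the values and derivatives of a smooth causal functional defined on all c\`adl\`ag paths. For pathwise integrals we give a necessary and sufficient condition on every closed set that is stable under stopping. On compact sets, and on the set of all continuous paths, the only obstruction to extension is a failure of It\^o's formula along a semimartingale contained in the set. It follows that the class $C^{1,2}$ of Ekren, Touzi and Zhang, defined by the validity of It\^o's formula, consists exactly of the restrictions of functionals with continuous Dupire derivatives. Vertical derivatives of order three and higher can be prescribed freely on continuous paths. We also show that It\^o integrals, including L\'evy's area, agree outside an event of arbitrarily small probability with Skorokhod-continuous pathwise integrals of the class $\M$ of Chiu and Cont.
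\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}

Let $F$ be a causal functional of c\`adl\`ag paths with a horizontal derivative $a=\D F$ and vertical derivatives $b=\nabla F$ and $c=\nabla^2F$, all continuous. For a continuous semimartingale $X$, with stopped path $X_t=X(\cdot\wedge t)$, the functional It\^o formula of Dupire \cite{Du} and Cont and Fourni\'e \cite{CF10,CF13} reads
\begin{equation}\label{eq:ito}
dF(t,X_t)=a(t,X_t)\,dt+b(t,X_t)\cdot dX(t)+\tfrac12\langle c(t,X_t),d[X](t)\rangle .
\end{equation}
Like F\"ollmer's formula \cite{Fo}, it has a version that holds along individual paths of finite quadratic variation \cite{CF10}. Chiu and Cont \cite{CC} built a calculus in which pathwise integrals are themselves smooth functionals. They identified these integrals with the class $\M$ of functionals that have $\D M=0$ and a strictly causal vertical derivative, and showed that such functionals behave like martingales.

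A vertical derivative is computed by adding a jump to the path, and a pathwise integral is computed on step approximations. The calculus therefore needs functionals defined on discontinuous paths. In applications the functional is often given on a smaller set: a value function is defined on continuous paths, and an It\^o integral on a set of full measure. The obvious extension, when there is one, may not be smooth. For instance $F(t,x)=(\sup_{s\le t}x(s)-x(t))^2$ satisfies \eqref{eq:ito} with $a=0$ and $c=2$, but the same expression is not twice vertically differentiable at a running maximum.

To avoid extensions, Ekren, Touzi and Zhang \cite{ETZ} took \eqref{eq:ito} as a definition. They call a continuous functional of continuous paths $C^{1,2}$ if \eqref{eq:ito} holds, with some continuous $a,b,c$, for all semimartingales with bounded characteristics. They observed that this class is a priori larger than the one obtained from Dupire's derivatives and used in \cite{EKTZ}; see \cite[\S2.3]{ETZ}. Is it larger? Which stochastic integrals come from functionals of class $\M$? Both questions ask for a counterpart on path space of Whitney's extension theorem \cite{Wh}.

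We prove such a theorem. For continuous paths it takes the following form (Theorem~\ref{thm:converse}).

\begin{Thm*}
Let $K$ be the set of all stopped continuous paths starting at the origin, or a compact subset of it that is stable under stopping. Let $F,a,b,c$ be continuous on $K$, with $c$ symmetric. Then \eqref{eq:ito} holds along every semimartingale in $K$ if and only if $F$ extends to a continuous functional of c\`adl\`ag paths whose derivatives $\D F,\nabla F,\nabla^2F$ exist, are continuous, and equal $a,b,c$ on $K$.
\end{Thm*}

No modulus of continuity or growth condition is assumed, and the extension is continuous even for the Skorokhod topology. The two definitions of $C^{1,2}$ are thus equivalent. The result is derived from a criterion for extension from an arbitrary closed set stable under stopping (Theorem~\ref{thm:closed}), and its compact case also holds for pathwise integrals along paths with jumps (Theorem~\ref{thm:compact}). There are three further consequences.
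\begin{itemize}
\item Vertical derivatives of order at least three can be prescribed arbitrarily on continuous paths. The first two are known to be determined by the values of the functional on those paths \cite{CF13,ETZ}.
\item It\^o integrals agree with functionals of class $\M$ outside events of arbitrarily small probability (Theorem~\ref{thm:lusin}).
\item On a compact set of continuous paths that carries no nontrivial semimartingale, a pathwise integral and its integrand can be prescribed independently (Corollary~\ref{cor:free}).
\end{itemize}
So although the causal calculus is built without probability, the constraints that it imposes on a compact set of continuous paths are exactly those of It\^o calculus.

Different notions of functional derivative are compared in \cite{CR,HV,MT}. The closest earlier result known to us is the representation theorem of Ananova and Cont \cite{AC}. They start from functionals defined on c\`adl\`ag paths, assume controlled Taylor estimates and a strong form of left continuity, and identify the coefficients with vertical derivatives. Their continuity assumption allows a jump to be approached by steep continuous paths. Here such limits are not assumed to exist, and the extension has to be constructed. Measurable pathwise versions of stochastic integrals are given in \cite{Ka,Nu}; they carry no continuity or differentiability. In finite dimension, Theorem~\ref{thm:lusin} is analogous to Alberti's Lusin theorem for gradients \cite{Al}, and semimartingales play a role here like that of rectifiable curves in the density theorem of \cite{FLW}.

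Several tools are borrowed. We use the dynamic programming argument of discrete-time superhedging, as in \cite{BN}. Passing to a countable set of step paths and lifting discrete laws back to continuous processes is an idea of Dolinsky and Soner \cite{DS}. Our interpolation uses the martingales of Bass \cite{Ba}, and the compact case uses the stability of quasimartingales under weak limits, as in Meyer and Zheng \cite{MZ}. The main additional work is to track the value and the integrand at the same time, and to turn approximate tracking into an exact continuous extension on a space that is not locally compact.

\subsection{Outline}

Section~\ref{sec:prelim} collects notation and two facts about the Skorokhod topology. Section~\ref{sec:exact} introduces exact pairs, which let us treat class $\M$ and class $C^{1,p}$ together. The extension theorems are in Section~\ref{sec:ext} and their applications in Section~\ref{sec:app}. The construction of the extension is carried out in Section~\ref{sec:tech}, which uses no result of Sections~\ref{sec:compact}--\ref{sec:app}.

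\section{Preliminaries}\label{sec:prelim}
\subsection{Notations}

Let $\Lambda$ be the set of \emph{stopped paths} $z=(t,x)$, where $t\ge0$ and $x:\R\to\R^d$ is c\`adl\`ag, zero on $(-\infty,0)$ and constant on $[t,\infty)$. A nonzero initial value is thus a jump at time $0$. Put $o:=(0,0)$. For $0\le s\le t$ let
\[
z_s:=(s,x_s),\qquad z_{s-}:=(s,x_{s-}),
\]
where $x_s=x(\cdot\wedge s)$ and $x_{s-}=x\one_{(-\infty,s)}+x(s-)\one_{[s,\infty)}$. Both $z_s$ and $z_{s-}$ are defined to be $o$ for $s<0$ and $z$ for $t<s\le\infty$. We write $z_-:=z_{t-}$. The \emph{past} of $z$ is $\past(z):=\{z_s,z_{s-}:0\le s\le t\}$.

We give $\Lambda$ the Skorokhod metric
\[
\dd\big((t,x),(t',x')\big):=|t-t'|+\inf_\lambda\big(\|\lambda-\mathrm{id}\|_\infty\vee\|x'\circ\lambda-x\|_\infty\big),
\]
where $\lambda$ runs over the increasing homeomorphisms of $\R$. Continuity always refers to $\dd$. It implies continuity for the uniform metric $|t-t'|+\|x-x'\|_\infty$, and for the $\pi$-topology of \cite{CC} for every partition sequence $\pi$ \cite[Thm.~3.19(i)]{CC}. Since paths are stopped, $(t,x)\mapsto x(t)$ is continuous. On the closed set
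\[
\Lambda^c:=\{(t,x)\in\Lambda:\ x\text{ is continuous on }\R\}
\]
the Skorokhod and uniform topologies agree.

A functional $G$ on $\Lambda$ is \emph{strictly causal} if $G(z)=G(z_-)$ for all $z$. Its horizontal derivative $\D G(t,x)$ is the right derivative of $u\mapsto G(u,x)$ at $t$. Its vertical derivatives $\nabla^kG(t,x)$ are the derivatives of $e\mapsto G(t,x+e\one_{[t,\infty)})$ at $0$. We write $G\in\C^{1,p}$ if $G,\D G,\nabla G,\dots,\nabla^pG$ exist and are continuous on $\Lambda$. For real $G$ we put $G^*(z):=\sup_{\past(z)}G$.

\begin{Def}[Scenario sets]
A \emph{scenario set} is a nonempty closed set $K\subset\Lambda$ such that $\past(z)\subset K$ for all $z\in K$.
\end{Def}

\begin{Lem}\label{lem:J1}
Let $z=(t,x)\in\Lambda$.
\begin{itemize}
\item[(i)] The set $\past(z)$ is compact and depends continuously on $z$ in the Hausdorff distance. In particular $G^*$ is continuous if $G$ is, and the union of the pasts of the points of a compact set is compact.
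\item[(ii)] If $z^n\to z$, $s_n\to s$ and $x$ is continuous at $s$, then $z^n_{s_n}$ and $z^n_{s_n-}$ tend to $z_s$.
\item[(iii)] Let $\Gamma=\Gamma^*$ be continuous with $\Gamma(o)=0$, and put $\sigma(z'):=\inf\{s:\Gamma(z'_s)>\ell\}$. For all $\ell>0$ outside a countable set depending on $z$, the maps $z'\mapsto z'_{\sigma(z')}$, $z'\mapsto z'_{\sigma(z')-}$ and $\one_{\{\sigma<\infty\}}$ are continuous at $z$.
\end{itemize}
\end{Lem}

\begin{proof}
The map $s\mapsto z_s$ is c\`adl\`ag with left limits $z_{s-}$, and it jumps only where $x$ does. If $z^n\to z$, the time changes $\lambda_n$ in the definition of $\dd$ give
\[
\sup_s\Big[\dd\big(z^n_{\lambda_n(s)},z_s\big)+\dd\big(z^n_{\lambda_n(s)-},z_{s-}\big)\Big]\longrightarrow0 .
\]
This proves (i) and (ii). For (iii), exclude the value $\Gamma(z)$, the values $\Gamma(z_s)$ and $\Gamma(z_{s-})$ at the jump times of $x$, and the values that $s\mapsto\Gamma(z_s)$ keeps on an interval. If $\Gamma(z)<\ell$, then $\sigma=\infty$ near $z$. Otherwise $\lambda_n^{-1}(\sigma(z^n))\to\sigma(z)$, with equality for large $n$ if $x$ jumps at $\sigma(z)$. The claim follows from the display.
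\end{proof}

\subsection{Step approximations}

A \emph{chain} is a finite, possibly empty, sequence $v=((t_1,y_1),\dots,(t_k,y_k))$ with $0=t_0<t_1<\dots<t_k$ and $y_i\in\R^d$. We set $y_0=0$, $t(v)=t_k$, $y(v)=y_k$, and write $|v|=\max_i(t_i-t_{i-1})$ for the mesh, with $|\emptyset|=0$. As in the approximations of \cite{CF10,CC}, the associated path jumps at the beginning of each interval:
\[
z(v):=\Big(t_k,\ \sum_{i=1}^k(y_i-y_{i-1})\one_{[t_{i-1},\infty)}\Big).
\]
We abbreviate $G(z(v))$ to $G(v)$. We write $v^n\to z$ if $z(v^n)\to z$ and $|v^n|\to0$.

The initial segments $\emptyset=v_0,v_1,\dots,v_k=v$ are the \emph{ancestors} of $v$, and $v_{i+1}$ is a \emph{child} of $v_i$. Since $z(v_i)=z(v)_{t_i-}$, Lemma~\ref{lem:J1}(i) gives the following property.
\begin{itemize}
\item[(A)] If $v^n\to z$ and $w^n$ is an ancestor of $v^n$, then a subsequence of $(w^n)$ converges to a point of $\past(z)$.
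\end{itemize}

\begin{Lem}[Sampling]\label{lem:sample}
Let $z^n=(t^n,x^n)\to z=(t,x)$. For each $n$ take times $0=\tau_0\le\tau_1<\dots<\tau_k\le t^n$ and a chain $v^n=((t_i,y_i))_{1\le i\le k}$, all depending on $n$. Suppose that the following tend to $0$:
\begin{itemize}
\item[(a)] the largest gap in $\tau_0,\dots,\tau_k,t^n$;
\item[(b)] $\max_{1\le i\le k}(|t_i-\tau_i|+|y_i-x^n(\tau_i)|)$;
\item[(c)] the largest jump of $x^n$ at a time later than all of $\tau_1,\dots,\tau_k$.
\end{itemize}
Then $v^n\to z$.
\end{Lem}

\begin{proof}
Clearly $|v^n|\to0$ and $t(v^n)\to t$, and the case $z=o$ is immediate. Otherwise fix $\eta>0$. Choose $0=s_0<\dots<s_q\le t$ and $s_{q+1}=\infty$ so that $x$ oscillates by less than $\eta$ on each $[s_j,s_{j+1})$, with $s_q<t$ unless $x$ jumps at $t$. Let $\lambda_n$ be time changes for $z^n\to z$.

For large $n$ each interval $\lambda_n([s_j,s_{j+1}))$ contains some $\tau_i$ with $i\ge1$. This follows from (a), or from (c) when $s_j=t$. Let $i_j$ be the first such index and put $s_j^n:=t_{i_j-1}$ and $s^n_{q+1}:=\infty$. Then $s^n_j\to s_j$ for $j\le q$. For large $n$ the path of $v^n$ is within $3\eta$ of $x(s_j)$ on $[s^n_j,s^n_{j+1})$, and within $3\eta$ of $0$ before $s^n_0$. A piecewise linear time change sending $s_j$ to $s_j^n$ gives $\limsup_n\dd(z(v^n),z)\le4\eta$.
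\end{proof}

\section{Exact pairs}\label{sec:exact}
\subsection{Pathwise integrals and smooth functionals}

We integrate against $\xi(t,x):=t\gamma+Q(x(t))\in\R^m$, where the vector $\gamma$ and the polynomial map $Q$ correspond to one of two choices:
\begin{itemize}
\item the \emph{linear integrator} $\xi(t,x)=x(t)$, for which $\gamma=0$ and we set $p=1$;
\item the \emph{integrator of order} $p\ge2$, $\xi(t,x)=\big(t,(x(t)^\alpha)_{1\le|\alpha|\le p}\big)$.
\end{itemize}
Statements that do not specify $\xi$ hold for both.

\begin{Def}[Exact pairs]
A continuous map $(M,h):\Lambda\to\R\times\R^m$ is an \emph{exact pair} if, for all $z=(t,x)$ and $s\ge0$,
\begin{align}
M(z)-M(z_-)&=h(z_-)\cdot\big(\xi(z)-\xi(z_-)\big),\label{eq:E1}\\
M(t+s,x)-M(t,x)&=\int_t^{t+s}h(u,x)\cdot\gamma\,du.\label{eq:E2}
\end{align}
It is \emph{strict} if $h$ is strictly causal.
\end{Def}

For the linear integrator these identities say that $\D M=0$ and $\nabla M(z)=h(z_-)$. Thus $M$ is of class $\M$ in the sense of \cite[Def.~4.13]{CC}, on the whole Skorokhod space and for every partition sequence. By \cite[Cor.~5.11]{CC} it is, up to its initial value, the pathwise integral of $h$ along every c\`adl\`ag path.

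For the integrator of order $p$ they give
\begin{equation}\label{eq:jet}
\D M(z)=h(z)\cdot\gamma,\qquad \nabla^kM(z)=h(z_-)\cdot\nabla^kQ(x(t)),\quad k\ge1 .
\end{equation}
Hence a strict exact pair has $M\in\C^{1,q}$ for every $q$, with $\nabla^{p+1}M=0$. For fixed $y$ the map
\begin{equation}\label{eq:iso}
h\longmapsto\big(h\cdot\gamma,\ h\cdot\nabla Q(y),\dots,h\cdot\nabla^pQ(y)\big)=:(a,b,c,c_3,\dots,c_p)
\end{equation}
is a linear bijection onto the families consisting of a scalar and symmetric tensors of orders $1,\dots,p$. By Taylor's formula its inverse is polynomial in $y$. Along a continuous semimartingale $X$, with $y=X(t)$, the classical It\^o formula gives
\begin{equation}\label{eq:classical}
h\cdot d\xi=a\,dt+b\cdot dX+\tfrac12\langle c,d[X]\rangle .
\end{equation}

For any $(F,\phi):\Lambda\to\R\times\R^m$ and a child $w$ of a chain $v$, define the \emph{defect}
\[
r_{F,\phi}(v,w):=F(w)-F(v)-\phi(v)\cdot\big(\xi(w)-\xi(v)\big).
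\]

\begin{Lem}\label{lem:defect}
If $(M,h)$ is exact and $v^n\to z$, then $\sum_i|r_{M,h}(v^n_i,v^n_{i+1})|\to0$.
\end{Lem}

\begin{proof}
Put $z^n=z(v^n)$. By \eqref{eq:E1} and \eqref{eq:E2} the $i$th defect equals
\[
\int_{t_i}^{t_{i+1}}\big(h(z^n_u)-h(z^n_{t_i-})\big)\cdot\gamma\,du.
\]
By Lemma~\ref{lem:J1} the integrands are uniformly bounded and tend to $0$ for almost every $u$.
\end{proof}

\subsection{The It\^o property}

\begin{Def}\label{def:ito}
Let $K$ be a scenario set. A \emph{semimartingale in $K$ from time $s\ge0$} is a $K$-valued random variable $Z=(\zeta,X)$, on a filtered probability space satisfying the usual conditions, such that $\zeta\ge s$ is a stopping time, $X$ is adapted, and $(X(u))_{u\ge s}$ is a semimartingale.

A continuous map $(F,\phi):K\to\R\times\R^m$ has the \emph{It\^o property} if it satisfies the jump relation \eqref{eq:E1} on $K$ and, for all such $s$ and $Z$,
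\[
F(Z)-F(Z_s)=\int_{(s,\zeta]}\phi(Z_{u-})\cdot d\xi(Z_u)\quad\text{a.s.}
\]
\end{Def}

The path before time $s$ is unrestricted. The jump relation is automatic when $K\subset\Lambda^c$.

The next proposition is the functional It\^o formula of \cite{Du,CF10,CF13} in the present setting. We recall the argument because we assume no bounds.

\begin{Prop}\label{prop:necessary}
Every exact pair has the It\^o property on $\Lambda$. Every $F\in\C^{1,2}$ satisfies \eqref{eq:ito} on $[s,\zeta]$, with $(a,b,c)=(\D F,\nabla F,\nabla^2F)$, along every semimartingale in $\Lambda^c$ from time $s$.
\end{Prop}

\begin{proof}
Fix $T>s$, put $t_i=iT/n$, and let $v^n$ be the chain $((t_i,X(t_i)))_{1\le i\le n}$. Lemma~\ref{lem:sample} and the compactness of $\past(T,X_T)$ give
\[
\max_{i\ge1}\dd\big(z(v^n_i),(t_i,X_{t_i})\big)\longrightarrow0 .
\]
So the adapted variables $h(v^n_i)-h(t_i,X_{t_i})$ tend to $0$ uniformly in $i\ge1$. Summing over the indices with $t_i>s$, we find that $\sum h(v^n_i)\cdot(\xi(v^n_{i+1})-\xi(v^n_i))$ converges in probability to the stochastic integral over $(s,T]$. By Lemma~\ref{lem:defect} it also converges to $M(T,X_T)-M(s,X_s)$. Both limits are right-continuous in $T$, so we may take $T=\zeta$.

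For the second claim, write $F(v^n_{i+1})-F(v^n_i)$ as a second-order vertical Taylor expansion plus an integral of $\D F$. All derivatives are evaluated at points whose distance to $(t_i,X_{t_i})$ tends to $0$ uniformly in $i$. The same passage to the limit applies.
\end{proof}

\section{Extension theorems}\label{sec:ext}
\subsection{Closed sets}

Let $K$ be a scenario set and let $(F,\phi)$ be continuous on $K$. Extend it continuously to $\Lambda$ by Tietze's theorem, keeping the same notation.

Let $\T$ be the countable tree of chains with rational entries. A set $\U\subset\T$ is a \emph{neighbourhood of $K$} if every sequence in $\T$ that converges to a point of $K$ lies eventually in $\U$. Finite intersections of neighbourhoods are neighbourhoods. By (A), the set of chains all of whose ancestors lie in a given neighbourhood is again a neighbourhood.

A \emph{walk} $V_0,\dots,V_N$ starts from a fixed chain in $\T$. At each chain it either stops or moves to a child drawn from a finitely supported law, and $N$ is bounded. Its drifts, total drift and total defect are
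\[
\beta_k:=\E[\xi(V_{k+1})-\xi(V_k)\mid V_k],\qquad B:=\sum_{k<N}|\beta_k|,\qquad R:=\sum_{k<N}r_{F,\phi}(V_k,V_{k+1}).
\]
They satisfy
\begin{equation}\label{eq:ER}
\E R=\E\Big[F(V_N)-F(V_0)-\sum_{k<N}\phi(V_k)\cdot\beta_k\Big].
\end{equation}

\begin{Def}[Whitney condition]
The pair $(F,\phi)$ satisfies the \emph{Whitney condition} on $K$ if for every $\eps>0$ there is a neighbourhood $\U$ of $K$ such that
\begin{equation}\label{eq:W}
|\E R|\le\eps(1+\E B)\qquad\text{for every walk in }\U .
\end{equation}
\end{Def}

The condition does not depend on the continuous extension chosen. Indeed, two extensions differ by at most $\eps$ on a neighbourhood of $K$, and by \eqref{eq:ER} their values of $\E R$ differ there by at most $\eps(2+\E B)$.

\begin{Thm}[Extension from closed sets]\label{thm:closed}
A continuous pair $(F,\phi)$ on a scenario set $K$ is the restriction of an exact pair if and only if it satisfies the Whitney condition.

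If $K\subset\Lambda^c$, the exact pair can be chosen strict. If moreover $(F,\phi)$ is bounded on bounded subsets of $K$, it can also be chosen bounded on bounded subsets of $\Lambda$.
\end{Thm}

\begin{proof}
For necessity, use the exact pair as the continuous extension. By Lemma~\ref{lem:defect}, the chains along which the absolute defects sum to at most $\eps$ form a neighbourhood of $K$. For sufficiency see Section~\ref{sec:tech}.
\end{proof}

\subsection{Compact sets}\label{sec:compact}

We use the following consequence of Rao's theorem and the Doob--Meyer decomposition \cite[Ch.~III]{Pr}. Let $S$ be a bounded adapted c\`adl\`ag process for which the sums $\sum_i\E|\E[S(u_{i+1})-S(u_i)\mid\mathcal F_{u_i}]|$ are bounded over all finite subdivisions. Then $S$ is the sum of a local martingale and a predictable process $A$ of integrable variation. Since $S$ is bounded, the local martingale belongs to $\mathcal H^1$. Therefore
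\begin{equation}\label{eq:rao}
\Big|\E\int H\cdot dS\Big|\le\|H\|_\infty\,\E[\mathrm{Var}(A)]
\end{equation}
for every bounded predictable $H$.

\begin{Thm}[Extension from compact sets]\label{thm:compact}
A continuous pair $(F,\phi)$ on a compact scenario set $K$ is the restriction of an exact pair if and only if it has the It\^o property. If $K\subset\Lambda^c$, the exact pair can be chosen strict.
\end{Thm}

\begin{proof}
Necessity is Proposition~\ref{prop:necessary}. Assume the It\^o property, and suppose that the Whitney condition fails for some $\eps$. The sets
\[
\U_n:=\{v\in\T:\ \dd(z(v),K)+|v|\le1/n\}
\]
are neighbourhoods of $K$, so each contains a walk violating \eqref{eq:W}. Choose $L$ with $|\xi|\le L/2$ on $K$ and on $\U_1$.

\emph{Step 1: bounded drift.} Cut such a walk each time the sum of the $|\beta_k|$ since the last cut reaches $1$. There are at most $1+B$ pieces. Conditionally on its starting chain, each piece is a walk with total drift at most $1+L$. If all these walks had $|\E R|\le\eps$, then \eqref{eq:W} would hold for the original one. So there is a walk $V^n$ in $\U_n$ with
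\[
B^n\le1+L,\qquad|\E R^n|>\eps .
\]
Put $Z^n=z(V^n_N)$. Since $K$ is compact, along a subsequence $z(V^n_0)$ tends to some $z^0=(s,x)\in K$, and $Z^n$ converges in law to a $K$-valued variable $Z=(\zeta,X)$. By Lemma~\ref{lem:J1}(i), $z^0\in\past(Z)$ almost surely. Thus $\zeta\ge s$ and $z^0\in\{Z_s,Z_{s-}\}$.

\emph{Step 2: the limit is a semimartingale.} For $u>s$ let $\kappa(u)$ be the first $k$ with $t(V^n_k)>u$, or $N$ if there is none. This is a stopping time of the walk. For large $n$, $z(V^n_{\kappa(u)})$ is within $1/n$ of $Z^n_u$.

Take times $s<u_0<\dots<u_q$ at which $X$ is almost surely continuous, and uniformly continuous $g_i:\Lambda\to\R^m$ with $|g_i|\le1$. By optional sampling,
\[
\E\sum_{i<q}g_i(V^n_{\kappa(u_i)})\cdot\big(\xi(V^n_{\kappa(u_{i+1})})-\xi(V^n_{\kappa(u_i)})\big)\le\E B^n\le1+L .
\]
By Lemma~\ref{lem:J1}(ii) we can pass to the limit:
\[
\E\sum_{i<q}g_i(Z_{u_i})\cdot\big(\xi(Z_{u_{i+1}})-\xi(Z_{u_i})\big)\le1+L .
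\]
By density this holds for Borel $g_i$. Only countably many times were excluded. Approximating arbitrary times from the right, we see that $S(u):=\xi(Z_u)$, $u\ge s$, satisfies the hypothesis of \eqref{eq:rao} in the usual augmentation of the filtration $(\sigma(Z_u))_{u\ge0}$. In this filtration $\zeta$ is a stopping time. As $X$ consists of coordinates of $S$, the variable $Z$ is a semimartingale in $K$ from time $s$.

\emph{Step 3: the defect vanishes.} Let $\eta>0$. Lemma~\ref{lem:smooth}(i) below, applied with $H(v)=\phi(v)$, gives an exact pair $(M,h)$ with $|h-\phi|<\eta$ on $K$. For large $n$ the same inequality holds on $\U_n$, and $G:=F-M$ is uniformly bounded there. By Lemma~\ref{lem:defect} and compactness, the total defect of $(M,h)$ along $V^n$ tends to $0$ uniformly. Applying \eqref{eq:ER} to $(G,\phi-h)$, we get
\[
\eps\le\big|\E[G(Z)-G(z^0)]\big|+\eta(1+L).
\]
Both $(F,\phi)$ and $(M,h)$ have the It\^o property. The jump relation gives $|G(Z_s)-G(z^0)|\le\eta L$, and \eqref{eq:rao} gives $|\E[G(Z)-G(Z_s)]|\le\eta\,\E[\mathrm{Var}(A)]$. The process $A$ does not depend on $\eta$, so letting $\eta\to0$ yields a contradiction. Theorem~\ref{thm:closed} completes the proof.
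\end{proof}

\subsection{The set of all continuous paths}

An \emph{It\^o process} is a process $X=\int_0^\cdot\mu\,du+\int_0^\cdot\nu\,dW$ on any filtered probability space. Here $W$ is a Brownian motion of any finite dimension, and $\mu,\nu$ are progressive with $|\mu|+|\nu|^2$ almost surely locally integrable.

\begin{Thm}[Extension from continuous paths]\label{thm:cont}
A continuous pair $(F,\phi)$ on $\Lambda^c$ is the restriction of a strict exact pair if and only if
\begin{equation}\label{eq:bounded}
F(t,X_t)=F(o)+\int_0^t\phi(u,X_u)\cdot d\xi(u,X_u),\qquad t\ge0,
\end{equation}
for every It\^o process with bounded coefficients.
\end{Thm}

\begin{proof}
Necessity is Proposition~\ref{prop:necessary}. For sufficiency we verify the Whitney condition. First, \eqref{eq:bounded} extends to all It\^o processes. To see this, multiply $(\mu,\nu)$ by $\one_{\{|\mu|+|\nu|\le n\}}$. Along a subsequence the resulting processes converge almost surely, locally uniformly, and we can pass to the limit using \eqref{eq:classical} and the continuity of $(F,\phi)$.

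\emph{Step 1: the neighbourhood.} For a chain $v$ put $\delta(v):=\max_i|y_i-y_{i-1}|$, with $\delta(\emptyset)=0$. Let $\U$ be the set of $v\in\T$ such that $\delta(v)\le1$ and
\begin{equation}\label{eq:U}
|F(z')-F(v')|+(1+|y(v')|)^p\,|\phi(z')-\phi(v')|\le\eps
\end{equation}
for every ancestor $v'$ of $v$ and every $z'\in\Lambda^c$ with $\dd(z',z(v'))\le|v|+5\delta(v)$. If $v^n\to z\in\Lambda^c$, then $\delta(v^n)\to0$. By (A) and continuity, $\U$ is a neighbourhood of $\Lambda^c$.

\emph{Step 2: interpolation.} Fix a walk in $\U$. We construct an It\^o process $X$ with $X(t(V_k))=y(V_k)$. Since $F$ need not be uniformly continuous, $X$ must stay close to the branch actually followed, on the scale of that branch. For this reason large steps are treated separately.

Up to time $t(V_0)$, interpolate the chain $V_0$ linearly. Suppose that the walk has reached $v$ and draws its next chain $w$ from the law $\mathsf p$. Write $\Delta_w=y(w)-y(v)$. Call $w$ \emph{large} if $|\Delta_w|>2\delta(v)$, and let $S$ be the set of the other children. Fix $t'>t(v)$ smaller than $t(w)$ for all $w$ in the support of $\mathsf p$. Using an independent random variable attached to $v$, do one of the following.
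\begin{itemize}
\item With probability $\mathsf p(w)$, for each large $w$, move linearly to $y(w)$ on $[t(v),t']$.
\item With probability $\mathsf p(S)$, choose $w$ with law $\mathsf p(\cdot\mid S)$ as a function of the increment over $[t(v),t']$ of an independent Brownian motion attached to $v$. Let $(\mathcal G_u)$ be its filtration and $\bar\Delta$ the mean of $\Delta_w$ under $\mathsf p(\cdot\mid S)$. On $[t(v),t']$ set
\[
X(u)=y(v)+\frac{u-t(v)}{t'-t(v)}\,\bar\Delta+\E[\Delta_w-\bar\Delta\mid\mathcal G_u].
\]
\end{itemize}
In both cases stay at $y(w)$ from $t'$ to $t(w)$, and stay constant once the walk stops. The walk has its original law. By martingale representation, $X$ is a bounded It\^o process with square-integrable martingale part.

During the step from $v$ to $w$ we have $|X-y(v)|\le4\delta(w)$. Consequently
\begin{equation}\label{eq:close}
\dd\big((u,X_u),z(V_k)\big)\le|V_N|+5\delta(V_N)
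\end{equation}
for $t(V_k)\le u\le t(V_{k+1})$, and also for $k=N$ and $u=t(V_N)$.

\emph{Step 3: the drift.} Condition on $V_k=v$ and put $\lambda_k:=\sum_{w\text{ large}}\mathsf p(w)|\Delta_w|$. Below, $C$ depends only on $d$ and $p$. The expected variation of the drift of $X$ during the step is
\[
\mathsf p(S)|\bar\Delta|+\lambda_k\le|\beta_k|+2\lambda_k .
\]
If $p\ge2$, the expected duration of the step is at most $|\beta_k|$. The expected trace of the quadratic variation during the step is then at most
\[
\E|\Delta_w|^2=\E\big[|y(w)|^2-|y(v)|^2\big]-2y(v)\cdot\E\Delta_w\le C(1+|y(v)|)|\beta_k| .
\]
By the classical It\^o formula, the expected variation of the drift of $\xi(u,X_u)$ during the step is therefore at most $C(1+|y(v)|)^p(|\beta_k|+\lambda_k)$. For the linear integrator this bound follows from the first estimate alone.

Each large step exceeds twice every earlier step. The sizes of the large steps on a branch thus sum to at most $2\delta(V_N)\le2$, and so $\E\sum_k\lambda_k\le2$.

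\emph{Step 4: conclusion.} By \eqref{eq:bounded}, \eqref{eq:U} and \eqref{eq:close}, $R$ differs by at most $2\eps$ from
\[
\sum_{k<N}\int_{t(V_k)}^{t(V_{k+1})}\big(\phi(u,X_u)-\phi(V_k)\big)\cdot d\xi(u,X_u).
\]
On the $k$th interval the integrand is bounded by $\eps(1+|y(V_k)|)^{-p}$. The martingale part has mean zero, so Step 3 gives $|\E R|\le2\eps+C\eps(\E B+2)$. As $\eps$ is arbitrary, the Whitney condition holds.
\end{proof}

\section{Applications}\label{sec:app}
\subsection{A converse to the functional It\^o formula}

For $0<T\le\infty$ put $\Lambda^c_T:=\{(t,x)\in\Lambda^c:t\le T\}$.

\begin{Thm}[Converse of the functional It\^o formula]\label{thm:converse}
Let $K$ be $\Lambda^c_T$ or a compact scenario set contained in $\Lambda^c$. Let $F,a,b,c$ be continuous on $K$, with $c$ symmetric. The following are equivalent.
\begin{itemize}
\item[(i)] Formula \eqref{eq:ito} holds on $[s,\zeta]$ along every semimartingale in $K$ from any time $s$.
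\item[(ii)] There is $\bar F\in\C^{1,2}$ with $(\bar F,\D\bar F,\nabla\bar F,\nabla^2\bar F)=(F,a,b,c)$ on $K$.
\end{itemize}
For $K=\Lambda_T^c$ it suffices in (i) to consider It\^o processes with bounded coefficients. When the conditions hold, we also have the following.
\begin{itemize}
\item[(a)] Given continuous symmetric tensor fields $c_3,\dots,c_p$ on $K$, of orders $3,\dots,p$, we can choose $\bar F\in\bigcap_q\C^{1,q}$ with $\nabla^k\bar F=c_k$ on $K$ for $3\le k\le p$.
\item[(b)] If $a=0$ and $c=0$, we can choose $\bar F$ of class $\M$.
\item[(c)] In each case, if the data are bounded on bounded sets, the same can be required of $\bar F$, $\D\bar F$ and each $\nabla^k\bar F$.
\end{itemize}
\end{Thm}

\begin{proof}
Proposition~\ref{prop:necessary} shows that (ii) implies (i). Assume (i) and take the integrator of order $p\ge2$. Define $\phi$ on $K$ by inverting \eqref{eq:iso} at $y=x(t)$. Then $\phi$ is continuous, and by \eqref{eq:classical} formula \eqref{eq:ito} becomes $dF=\phi\cdot d\xi$.

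If $K$ is compact, apply Theorem~\ref{thm:compact}. If $K=\Lambda_T^c$, apply Theorem~\ref{thm:cont}. When $T<\infty$, first extend the data to $\Lambda^c$ by
\[
\phi(z):=\phi(z_T),\qquad F(z):=F(z_T)+\phi(z_T)\cdot(\xi(z)-\xi(z_T)),
\]
which preserves continuity and \eqref{eq:bounded}. In either case we obtain a strict exact pair, and \eqref{eq:jet} gives (ii) and (a). For (b) use the linear integrator and $\phi=b$. Statement (c) follows from the last part of Theorem~\ref{thm:closed}.
\end{proof}

\begin{Cor}[Equivalence of the two notions of smoothness]\label{cor:etz}
For $T<\infty$, the space $C^{1,2}$ of \cite[\S2.3]{ETZ} is the set of restrictions to $\Lambda^c_T$ of the elements of $\C^{1,2}$. Its path derivatives are the restrictions of Dupire's derivatives.
\end{Cor}

\begin{proof}
The definition in \cite{ETZ} requires \eqref{eq:ito}, with continuous $F,a,b,c$ and symmetric $c$, under all continuous semimartingale laws with bounded drift and diffusion characteristics. These include the laws of It\^o processes with bounded coefficients. The validity of \eqref{eq:ito} depends only on the law of $X$, since its terms are limits in probability of Riemann sums. Apply Theorem~\ref{thm:converse}.
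\end{proof}

In particular, for a path-dependent equation posed on continuous paths, the two definitions give the same classical solutions. An almost sure formula also implies a pathwise one.

\begin{Cor}
Let $(F,a,b,c)$ satisfy (i) on $\Lambda^c$. There is a continuous extension $\bar b$ of $b$ to $\Lambda$ with the following property. Let $(t,x)\in\Lambda^c$, and let $x$ have finite quadratic variation $[x]$, in the sense of \cite{Fo}, along partitions $(t^n_i)$ of $[0,t]$ with vanishing mesh. Then, with $v^n=((t^n_i,x(t^n_i)))_i$,
\begin{align*}
F(t,x)=F(o)&+\int_0^ta(u,x_u)\,du+\frac12\int_0^t\langle c(u,x_u),d[x](u)\rangle\\
&+\lim_n\sum_i\bar b(v^n_i)\cdot\big(x(t^n_{i+1})-x(t^n_i)\big).
\end{align*}
\end{Cor}

\begin{proof}
Take the strict exact pair $(\bar F,h)$ of order $2$ constructed above and put $\bar b=\nabla\bar F$. With $\Delta_i=x(t^n_{i+1})-x(t^n_i)$, the term $h(v^n_i)\cdot(\xi(v^n_{i+1})-\xi(v^n_i))$ equals
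\[
\D\bar F(v^n_i)(t^n_{i+1}-t^n_i)+\bar b(v^n_i)\cdot\Delta_i+\tfrac12\langle\nabla^2\bar F(v^n_i),\Delta_i\otimes\Delta_i\rangle .
\]
By Lemma~\ref{lem:defect} the sum over $i$ tends to $F(t,x)-F(o)$. The distance from $z(v^n_i)$ to $(t^n_i,x_{t^n_i})$ tends to $0$ uniformly in $i$. So the first and third terms sum in the limit to the two integrals.
\end{proof}

\begin{Rem}
By (a), there is a smooth functional whose value, horizontal derivative and first three vertical derivatives vanish on $\Lambda^c$, while $\nabla^4F=1$ there (take $d=1$). The higher-order correction terms in the change of variable formulas of \cite{CP} are therefore not determined by the values of a functional on continuous paths.
\end{Rem}

\subsection{Stochastic integrals as functionals of class $\M$}

Fix $T<\infty$ and a c\`adl\`ag process $X$ with $X(0)=0$. We call a c\`adl\`ag process $H$ \emph{causal in $X$} if there is a function $\phi$ on $\Lambda$ such that the law of $(X,H)$ is carried by a Borel set of paths $(x,\eta)$ satisfying
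\[
\eta(t)=\phi(t,x_t)\quad(0\le t\le T),\qquad \eta(t-)=\phi(t,x_{t-})\quad(0<t\le T).
\]
No regularity of $\phi$ is required. Continuous functionals of $X$ are causal. So is every continuous process with deterministic initial value that is adapted to the augmented filtration of $X$. Indeed, considering rational times shows that, outside one null set, the path of $X$ on $[0,t)$ determines that of $H$ on $[0,t]$.

\begin{Lem}\label{lem:lusin}
Let $H$ be causal in $X$, let $\Omega_0$ be a Borel set of paths carrying the law of $(X,H)$, and let $\eps>0$. There is a compact scenario set $K$ on which $\phi$ is continuous and such that $\PP((T,X_T)\in K)>1-\eps$. It can be taken to be a union of sets $\past(T,x)$ with $(x,\eta)\in\Omega_0$.
\end{Lem}

\begin{proof}
Subtracting a constant, assume $\phi(o)=0$. By inner regularity choose a compact set of paths $(x,\eta)\in\Omega_0$, of probability greater than $1-\eps$, on which the identities above hold. The union $K'$ of their pasts is compact by Lemma~\ref{lem:J1}(i). The projection that forgets $\eta$ is continuous, and by the identities it is injective on $K'$. Hence it is a homeomorphism onto its image $K$. On $K$, $\phi$ is the current value of $\eta$ composed with the inverse of this projection.
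\end{proof}

\begin{Thm}[Lusin theorem]\label{thm:lusin}
Let $X$ be a semimartingale with $X(0)=0$, and let $\eps>0$.
\begin{itemize}
\item[(i)] Let $H$ be adapted and causal in $X$. There is a continuous functional $M$ of class $\M$ on $\Lambda$ such that, with probability greater than $1-\eps$,
\[
M(t,X_t)=\int_0^tH(u-)\cdot dX(u),\qquad\nabla M(t,X_t)=H(t-)\qquad(0<t\le T).
\]
\item[(ii)] Let $X$ be continuous, and let $a,b,c$ be continuous adapted processes that are causal in $X$, with $c$ symmetric. Put $Y=\int a\,dt+\int b\cdot dX+\frac12\int\langle c,d[X]\rangle$. There is $F\in\C^{1,2}$ such that, with probability greater than $1-\eps$,
\[
(F,\D F,\nabla F,\nabla^2F)(t,X_t)=(Y,a,b,c)(t)\qquad(0\le t\le T).
\]
\end{itemize}
\end{Thm}

\begin{proof}
By \eqref{eq:iso} and \eqref{eq:classical}, both parts concern an integral $Y=\int H(u-)\cdot d\xi(u,X_u)$, where $H$ is adapted and causal with some function $\phi$. Choose partitions $(t^n_i)$ of $[0,T]$, with vanishing mesh, along which the left Riemann sums converge to $Y$ uniformly, almost surely. Define
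\begin{equation}\label{eq:riemann}
F(z):=\lim_n\sum_i\phi(z_{t^n_i})\cdot\big(\xi(z_{t^n_{i+1}})-\xi(z_{t^n_i})\big)
\end{equation}
where the limit exists, and $F(z):=0$ elsewhere. By uniform convergence, $(Y,H)$ is causal with function $(F,\phi)$. Lemma~\ref{lem:lusin} gives a compact scenario set $K$, of probability greater than $1-\eps$, on which $(F,\phi)$ is continuous and the limit \eqref{eq:riemann} exists. In (ii) we can take $K\subset\Lambda^c$.

Subtracting the sums for $z$ and $z_-$ gives the jump relation on $K$. Let $Z$ be any semimartingale in $K$ from time $s$. The difference of the sums for $Z$ and $Z_s$ tends to $F(Z)-F(Z_s)$, and it tends in probability to $\int_{(s,\zeta]}\phi(Z_{u-})\cdot d\xi(Z_u)$. So $(F,\phi)$ has the It\^o property, and Theorem~\ref{thm:compact} applies.
\end{proof}

\begin{Eg}
Part (i) applies to the L\'evy area of planar Brownian motion. Part (ii) applies, after adding a constant, to each component of a strong solution of a Brownian stochastic differential equation with continuous coefficients and deterministic initial value. The vector fields need not commute.
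\end{Eg}

\subsection{Sets without semimartingales}

\begin{Cor}\label{cor:free}
Let $K\subset\Lambda^c$ be a compact scenario set in which every semimartingale from any time $s$ has $\zeta=s$ almost surely. For arbitrary continuous $F:K\to\R$ and $b:K\to\R^d$ there is $M\in\C^{1,2}$ of class $\M$ with $M=F$ and $\nabla M=b$ on $K$.
\end{Cor}

\begin{proof}
Condition (i) of Theorem~\ref{thm:converse} holds trivially with $a=0$ and $c=0$.
\end{proof}

\begin{Eg}[A single path]
Let $(T,x)\in\Lambda^c$, where $x$ has infinite variation on every subinterval of $[0,T]$, and let $K=\past(T,x)$. Suppose a semimartingale in $K$ had $\PP(\zeta>u)>0$ for some $u>s$. Under the absolutely continuous measure $\PP(\cdot\mid\zeta>u)$, the path $x$ would be a deterministic semimartingale on $[s,u]$, hence of finite variation. So the corollary applies. In particular there is a pathwise integral with $M(t,x_t)=t$ and $\nabla M(t,x_t)=0$ for all $t\le T$.
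\end{Eg}

\begin{Eg}[Fractional Brownian motion]
Let $X$ be a fractional Brownian motion with index $\mathsf H\ne1/2$. Along a subsequence of the dyadic partitions, its $1/\mathsf H$-variation sums converge almost surely to a positive finite limit on every dyadic interval. A continuous semimartingale cannot have this property on an interval with positive probability. For $\mathsf H<1/2$ its sums tend to $0$ in probability. For $\mathsf H>1/2$ its quadratic variation would vanish on the interval, so it would have finite variation there, and the sums would again tend to $0$.

Lemma~\ref{lem:lusin} and Corollary~\ref{cor:free} now give the following. For any two continuous processes $Y$ and $H$ that are causal in $X$, there is a functional $M$ of class $\M$ with $(M,\nabla M)(t,X_t)=(Y,H)(t)$ on $[0,T]$, outside an event of arbitrarily small probability.
\end{Eg}

\begin{Rem}
For a general closed scenario set we do not claim that the It\^o property implies the Whitney condition. For sets of paths with jumps, our results characterise the restrictions of exact pairs, which are polynomial in the vertical direction, rather than those of all elements of $\C^{1,2}$.
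\end{Rem}

\section{Technical proofs}\label{sec:tech}

We prove sufficiency in Theorem~\ref{thm:closed}. We first solve the problem on the tree $\T$. We then turn this solution into a sequence of exact pairs, and finally glue the sequence into one pair. Throughout, $(F,\phi)$ is extended continuously to $\Lambda$.

\subsection{Tracking on the tree}

For $H:\T\to\R^m$ and a chain $v\in\T$ of length $k$, put
\[
G_H(v):=F(o)+\sum_{i<k}H(v_i)\cdot\big(\xi(v_{i+1})-\xi(v_i)\big).
\]

\begin{Lem}\label{lem:tree}
Under the Whitney condition there is $H:\T\to\R^m$ such that $(G_H,H)(v^n)\to(F,\phi)(z)$ whenever $v^n\in\T$ and $v^n\to z\in K$.
\end{Lem}

\begin{proof}
Write $r=r_{F,\phi}$, and $\Delta\xi=\xi(w)-\xi(v)$ for a child $w$ of $v$. Let $L(w)$ be the largest $|\Delta\xi|$ along the chain $w$.

\emph{Step 1: one-sided corrections.} Fix $\eps$ and a neighbourhood $\U$ that satisfies \eqref{eq:W} and contains the ancestors of its elements. For $v\in\U$ let
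\[
W^\pm(v):=\sup\E[\pm R-\eps B],
\]
the supremum being over the walks in $\U$ that start at $v$. Then $0\le W^\pm\le\eps$. Take a first step with a finitely supported law $\mathsf p$ on the children of $v$ in $\U$, and follow it by nearly optimal walks. This gives
\[
\sum_w\mathsf p(w)\big[\pm r(v,w)+W^\pm(w)-W^\pm(v)\big]\le\eps\Big|\sum_w\mathsf p(w)\Delta\xi\Big| .
\]
Apply the minimax theorem to each finite set of children and the ball $\{|u|\le\eps\}$, and then use the compactness of this ball. We obtain vectors $u^\pm(v)$ with $|u^\pm(v)|\le\eps$ such that, for every child $w\in\U$,
\begin{equation}\label{eq:hedge}
\pm\big(r(v,w)-u^\pm(v)\cdot\Delta\xi\big)\le W^\pm(v)-W^\pm(w).
\end{equation}

\emph{Step 2: switching.} Define $Y$ and $u$ on $\U$ recursively by $Y(\emptyset)=0$ and
\[
u(v):=\begin{cases}u^+(v),&Y(v)>0,\\u^-(v),&Y(v)\le0,\end{cases}
\qquad Y(w):=Y(v)+r(v,w)-u(v)\cdot\Delta\xi .
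\]
Condition \eqref{eq:W} for a single deterministic step gives
\begin{equation}\label{eq:onestep}
|r(v,w)|\le\eps(1+|\Delta\xi|).
\end{equation}
So each step along $w$ changes $Y$ by at most $\eps(1+2L(w))$. By \eqref{eq:hedge}, $Y$ rises by at most $\eps$ over any run of steps that start from positive values. Likewise it falls by at most $\eps$ over any run of steps that start from nonpositive values. Looking at the last change of sign, we get
\begin{equation}\label{eq:track}
|Y(w)|\le2\eps(1+L(w)),\qquad w\in\U .
\end{equation}

\emph{Step 3: all scales.} Apply Steps 1 and 2 with $\eps=2^{-j}$, $j\ge1$, and decreasing neighbourhoods $\U_j\subset\{|v|\le2^{-j}\}$. Call the results $u_j$ and $Y_j$. The \emph{level} $j(v)$ of a chain $v\ne\emptyset$ is the largest $j$ with $v\in\U_j$, or $0$ if there is none. The empty chain has level $\infty$. Put
\[
H(v):=\phi(v)+u_{j(v)}(v),\qquad u_0=u_\infty=0 .
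\]
Let $j(w)=J\ge1$. The difference $F(w)-G_H(w)$ is the sum of $r-(H-\phi)\cdot\Delta\xi$ over the steps of $w$, and levels do not increase along $w$. The steps between chains of level $j$ contribute a difference of two values of $Y_j$. By \eqref{eq:track} this is at most $4\cdot2^{-j}(1+L(w))$ in absolute value. At most one step enters level $j$ from a higher level, and by \eqref{eq:onestep} it contributes at most $2^{-j}(1+2L(w))$. Summing over $j\ge J$,
\[
|F(w)-G_H(w)|\le12\cdot2^{-J}(1+L(w)),\qquad|H(w)-\phi(w)|\le2^{-J}.
\]
If $v^n\to z\in K$, then $j(v^n)\to\infty$ and $L(v^n)$ stays bounded.
\end{proof}

\subsection{Smoothing by random sampling}

Say that functionals $G_n$ \emph{converge to $G$ near $K$} if $G_{n_k}(z^k)\to G(z)$ whenever $n_k\to\infty$ and $z^k\to z\in K$, with $z^k\in\Lambda$. This implies uniform convergence on compact subsets of $K$.

\begin{Lem}\label{lem:smooth}
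Let $H:\T\to\R^m$ satisfy $H(v^n)\to\phi(z)$ whenever $v^n\to z\in K$. There are exact pairs $(M_n,h_n)$, strict if $K\subset\Lambda^c$, with the following properties.
\begin{itemize}
\item[(i)] The $h_n$ converge to $\phi$ near $K$.
\item[(ii)] If also $G_H(v^n)\to F(z)$ whenever $v^n\to z\in K$, then the $M_n$ converge to $F$ near $K$.
\end{itemize}
\end{Lem}

\begin{proof}
Fix $n$ and let $\omega=(\omega_1,\omega_2,\omega_3)$ be uniform on $(0,1)^3$. For $z=(t,x)$ let $\tau_1<\dots<\tau_k$ be the times in $[0,t]$ that lie on the grid $(\omega_1+\mathbb Z)/n$ or at which $x$ jumps by more than $(1+\omega_2)/n$. If $K\subset\Lambda^c$, use the grid times only. Put $\tau_0=0$ and $\eta_i=2^{-i}/n$, and define the rounding map
\[
\rho_i(s):=\eta_i\big(\lfloor s/\eta_i+\omega_3\rfloor+1\big)\in\mathbb Q\cap(s,s+2\eta_i].
\]
Let $v\in\T$ be the chain with $t_i=t_{i-1}+\rho_i(\tau_i-\tau_{i-1})$ and $y_i=\rho_i(x(\tau_i))$, rounding each coordinate. Put $\xi_0=0$, $\xi_i=\xi(z_{\tau_i})$ for $1\le i\le k$, and $\xi_{k+1}=\xi(z)$. With $H_n:=H\one_{\{|H|\le n\}}$, define
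\[
h^\omega(z):=H_n(v),\qquad M^\omega(z):=F(o)+\sum_{i=0}^kH_n(v_i)\cdot(\xi_{i+1}-\xi_i).
\]
Let $(M_n,h_n)$ be the average of $(M^\omega,h^\omega)$ over $\omega$.

\emph{Continuity and exactness.} Fix $z$. For almost every $\omega$ the following hold: neither $t$ nor any jump time of $x$ is on the grid; no jump has size exactly $(1+\omega_2)/n$; and no number to be rounded is a discontinuity point of its rounding map. For such $\omega$, the number $k$ is constant near $z$, and the $\tau_i$ and $x(\tau_i)$ are continuous at $z$. Hence $v$ is constant near $z$, and $(M^\omega,h^\omega)$ is continuous at $z$.

The number of jumps larger than $1/n$ is locally bounded on $\Lambda$. So $(M^\omega,h^\omega)$ is locally bounded, uniformly in $\omega$, and $(M_n,h_n)$ is continuous by dominated convergence. For the same $\omega$, the definitions give \eqref{eq:E1} and \eqref{eq:E2} at $z$. If only grid times are used, they also give $h^\omega(z)=h^\omega(z_-)$. These identities pass to the average.

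\emph{Convergence.} Let $n\to\infty$ along any sequence, let $z^n\to z\in K$, and choose arbitrary $\omega^n\in(0,1)^3$. Call the resulting chains $v^n$. Lemma~\ref{lem:sample} gives $v^n\to z$. When only grid times are used, its hypothesis (c) holds because $z$ is a continuous path.

By (A), $H$ is uniformly bounded on the ancestors of $v^n$. So the truncation has no effect for large $n$, and $h^{\omega^n}(z^n)=H(v^n)\to\phi(z)$. The rounding errors sum to $O(1/n)$ and $Q$ is locally Lipschitz. Therefore
\[
|M^{\omega^n}(z^n)-G_H(v^n)|\le C/n+C|\xi(z^n)-\xi(v^n)|\longrightarrow0 .
\]
Since the $\omega^n$ were arbitrary, both assertions hold uniformly in $\omega$, and hence for the averages.
\end{proof}

\subsection{Gluing}

\begin{Lem}\label{lem:glue}
Suppose that exact pairs $(M_n,h_n)$ converge to $(F,\phi)$ near $K$. Then some exact pair $(M,h)$ equals $(F,\phi)$ on $K$.

If $K\subset\Lambda^c$ and the pairs $(M_n,h_n)$ are strict, then $(M,h)$ can be chosen strict. It is then bounded on bounded sets if the continuous extension $(F,\phi)$ is.
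\end{Lem}

\begin{proof}
As a path moves away from $K$, we follow the increments of successively coarser pairs $(M_n,h_n)$. The switching times are chosen so that the errors are summable. Note first that $(F,\phi)$ satisfies \eqref{eq:E1} and \eqref{eq:E2} within $K$, as a limit of exact pairs.

\emph{Step 1: a gauge.} Put
\[
\varrho:=\dd(\cdot,K)^*,\qquad g_n:=(|M_n-F|+|h_n-\phi|)^* .
\]
The function $\varrho$ vanishes exactly on $K$. Let $\Gamma_0=0$ on $K$, and elsewhere
\[
\Gamma_0(z):=\min\Big(1,\ \varrho(z)+\sup_{n\ge1/\varrho(z)}g_n(z)\Big).
\]
By convergence near $K$ and Lemma~\ref{lem:J1}(i), $\Gamma_0(z^k)\to0$ whenever $z^k\to z\in K$. So there are continuous $\chi_j:\Lambda\to[0,1]$ equal to $0$ on $K$ and to $1$ on $\{\Gamma_0>2^{-j}\}$. The function $\Gamma:=(\sum_{j\ge1}2^{1-j}\chi_j)^*$ is continuous, dominates $\Gamma_0$, and vanishes exactly on $K$. In particular,
\begin{equation}\label{eq:gauge}
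0<\Gamma(z)<1\ \text{ and }\ n\ge1/\varrho(z)\quad\Longrightarrow\quad g_n(z)\le\Gamma(z).
\end{equation}

\emph{Step 2: stages.} Let $\theta=(\theta_1,\theta_2)$ be uniform on $(\frac12,1)^2$. For $j\ge0$ put
\[
\sigma_j:=\inf\{s:\Gamma(z_s)>\theta_12^{-j}\},\qquad\oz_j:=z_{\sigma_j},\qquad\uz_j:=z_{\sigma_j-}.
\]
Then $\sigma_{j+1}\le\sigma_j$ and $\Gamma(\uz_j)<2^{-j}$. If $\sigma_{j+1}<\infty$, then $\oz_{j+1}\notin K$, and we define
\[
n_j:=\lceil1/\varrho(\oz_{j+1})+\theta_2\rceil .
\]
If $\sigma_{j+1}<\sigma_j$, then $\oz_{j+1}\in\past(\uz_j)$, so $n_j\ge1/\varrho(\uz_j)$. By \eqref{eq:gauge},
\begin{equation}\label{eq:stage}
\sigma_{j+1}<\sigma_j\quad\Longrightarrow\quad g_{n_j}(\uz_j)\le2^{-j}.
\end{equation}
We say that $z$ is \emph{in stage $j$} if $\sigma_{j+1}<\infty=\sigma_j$.

By Lemma~\ref{lem:J1}(iii), for each fixed $z$ and almost every $\theta$, all the maps $\oz_j$, $\uz_j$, $\one_{\{\sigma_j<\infty\}}$ and, where defined, $n_j$ are continuous at $z$.

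\emph{Step 3: the pair.} Put
\[
\Phi_j:=F(\uz_j)+\phi(\uz_j)\cdot\big(\xi(\oz_j)-\xi(\uz_j)\big),\qquad I_j:=M_{n_j}(\oz_j)-M_{n_j}(\oz_{j+1}),
\]
with $I_j=0$ if $\sigma_{j+1}=\infty$. Define $A_J:=\Phi_J+\sum_{0\le j<J}I_j$. If $\sigma_{J+1}=\sigma_J$, then $A_{J+1}=A_J$. Otherwise
\[
A_{J+1}-A_J=\big(M_{n_J}(\oz_J)-\Phi_J\big)-\big(M_{n_J}(\oz_{J+1})-\Phi_{J+1}\big).
\]
Expand both values of $M_{n_J}$ by \eqref{eq:E1} and use \eqref{eq:stage}. This gives
\[
|A_{J+1}-A_J|\le2^{1-J}\big(1+2|\xi|^*(z)\big).
\]
Thus $M^\theta:=\lim_JA_J$ exists, locally uniformly in $z$ and uniformly in $\theta$. It equals $F$ on $K$. Define
\[
h^\theta(z):=\begin{cases}\phi(z),&z\in K,\\h_{n_j}(z),&z\text{ is in stage }j,\\0,&\sigma_0<\infty.\end{cases}
\]
In stage $j$, \eqref{eq:stage} gives $|h^\theta-\phi|\le2^{-j}\le4\Gamma$. So $h^\theta$ is continuous at the points of $K$.

The pair $(M^\theta,h^\theta)$ is locally bounded, uniformly in $\theta$. By Step 2 and the uniform convergence, it is continuous at each fixed $z$ for almost every $\theta$. Its average $(M,h)$ over $\theta$ is therefore continuous, and it equals $(F,\phi)$ on $K$.

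\emph{Step 4: exactness.} Fix $z=(t,x)$ and $\theta$ with $\Gamma(z)\ne\theta_12^{-j}$ for all $j$. We have $\sigma_j(z_-)=\sigma_j(z)$ if $\sigma_j(z)<t$, and $\sigma_j(z_-)=\infty$ otherwise. To check \eqref{eq:E1} for $(M^\theta,h^\theta)$ we may assume $z\notin K$. For large $J$ there are three cases.
\begin{itemize}
\item If $z_-\in K$, all $I_j$ vanish and $A_J(z)=F(z_-)+\phi(z_-)\cdot(\xi(z)-\xi(z_-))$.
\item If $z_-$ is in stage $j$, then $A_J(z)-A_J(z_-)=M_{n_j}(z)-M_{n_j}(z_-)$.
\item If $\sigma_0(z_-)<\infty$, then $A_J(z)=A_J(z_-)$.
\end{itemize}
Each case gives \eqref{eq:E1}.

Along $u\mapsto(u,x)$, $u\ge t$, every $A_J$ is continuous, and hence so is $M^\theta$. The half-line splits into an interval spent in $K$, the intervals spent in the stages, and an interval where $\sigma_0<\infty$. These intervals, some possibly empty, can accumulate only at the exit time from $K$. On them $(M^\theta,h^\theta)$ equals $(F,\phi)$, $(M_{n_j}+\mathrm{const},h_{n_j})$ and $(\mathrm{const},0)$ respectively. So \eqref{eq:E2} holds on each interval, and by continuity on the half-line. Averaging over $\theta$ shows that $(M,h)$ is exact.

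\emph{Step 5: the strict case.} Now $\ell_n:=(M_n-h_n\cdot\xi,\,h_n)$ is strictly causal, by \eqref{eq:E1}. Put $\ell:=(F-\phi\cdot\xi,\,\phi)$ and replace $A_J$ by
\[
\tilde A_J:=\ell(\uz_J)+\sum_{0\le j<J}\big(\ell_{n_j}(\uz_j)-\ell_{n_j}(\uz_{j+1})\big),
\]
omitting the terms with $\sigma_{j+1}=\infty$. By \eqref{eq:stage}, $|\tilde A_{J+1}-\tilde A_J|\le2^{1-J}(2+|\xi|^*)$. The limit $(\psi^\theta,h^\theta)$ equals $\ell$ on $K$, has the continuity property of Step 3, and satisfies
\begin{equation}\label{eq:bound}
|(\psi^\theta,h^\theta)|\le|\ell|^*+4(2+|\xi|^*).
\end{equation}
It is strictly causal. Indeed $z=z_-$ on $K$, and for $z\notin K$ the strict causality of the $\ell_n$ gives $\tilde A_J(z)=\tilde A_J(z_-)$ for large $J$. Hence $M^\theta:=\psi^\theta+h^\theta\cdot\xi$ satisfies \eqref{eq:E1}.

Along a path, $(\psi^\theta,h^\theta)$ differs from $\ell_{n_j}$ by a constant in stage $j$, and it is constant once $\sigma_0<\infty$. For constants $\psi_0,h_0$ the pair $(\psi_0+h_0\cdot\xi,h_0)$ is exact. So \eqref{eq:E2} follows as in Step 4. The average over $\theta$ is a strict exact pair, and \eqref{eq:bound} gives the last assertion.
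\end{proof}

\begin{proof}[\bf Proof of sufficiency in Theorem~\ref{thm:closed}]
Apply Lemmas~\ref{lem:tree}, \ref{lem:smooth} and \ref{lem:glue} in turn. For the boundedness statement it remains to choose the continuous extension bounded on bounded sets. Take a positive continuous function $f$ on $[0,\infty)$ with $|(F,\phi)(t,x)|\le f(t+\|x\|_\infty)$ on $K$. Extend the quotient of $(F,\phi)$ by this weight to a bounded continuous map, and multiply back.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} G. Alberti, A Lusin type theorem for gradients, \emph{J. Funct. Anal.} 100 (1991), 110--118.

\bibitem{AC} A. Ananova and R. Cont, Functional representation and functional calculus for controlled paths, arXiv:2609.06228 (2026).

\bibitem{Ba} R. F. Bass, Skorokhod imbedding via stochastic integrals, \emph{S\'eminaire de Probabilit\'es XVII}, Lecture Notes in Math. 986, Springer (1983), 221--224.

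\bibitem{BN} B. Bouchard and M. Nutz, Arbitrage and duality in nondominated discrete-time models, \emph{Ann. Appl. Probab.} 25 (2015), 823--859.

\bibitem{CC} H. Chiu and R. Cont, Causal functional calculus, \emph{Trans. London Math. Soc.} 9 (2022), 237--269; arXiv:1912.07951.

\bibitem{CF10} R. Cont and D.-A. Fourni\'e, Change of variable formulas for non-anticipative functionals on path space, \emph{J. Funct. Anal.} 259 (2010), 1043--1072.

\bibitem{CF13} R. Cont and D.-A. Fourni\'e, Functional It\^o calculus and stochastic integral representation of martingales, \emph{Ann. Probab.} 41 (2013), 109--133.

\bibitem{CP} R. Cont and N. Perkowski, Pathwise integration and change of variable formulas for continuous paths with arbitrary regularity, \emph{Trans. Amer. Math. Soc. Ser. B} 6 (2019), 161--186.

\bibitem{CR} A. Cosso and F. Russo, A regularization approach to functional It\^o calculus and strong-viscosity solutions to path-dependent PDEs, arXiv:1401.5034 (2014).

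\bibitem{DS} Y. Dolinsky and H. M. Soner, Martingale optimal transport and robust hedging in continuous time, \emph{Probab. Theory Related Fields} 160 (2014), 391--427.

\bibitem{Du} B. Dupire, Functional It\^o calculus, \emph{Quant. Finance} 19 (2019), 721--729 (preprint 2009).

\bibitem{EKTZ} I. Ekren, C. Keller, N. Touzi and J. Zhang, On viscosity solutions of path dependent PDEs, \emph{Ann. Probab.} 42 (2014), 204--236.

\bibitem{ETZ} I. Ekren, N. Touzi and J. Zhang, Viscosity solutions of fully nonlinear parabolic path dependent PDEs: Part I, \emph{Ann. Probab.} 44 (2016), 1212--1253; arXiv:1210.0006.

\bibitem{Fo} H. F\"ollmer, Calcul d'It\^o sans probabilit\'es, \emph{S\'eminaire de Probabilit\'es XV}, Lecture Notes in Math. 850, Springer (1981), 143--150.

\bibitem{FLW} L. Frerick, L. Loosveldt and J. Wengenroth, Continuously differentiable functions on compact sets, arXiv:2003.09681 (2020).

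\bibitem{HV} C. Houdr\'e and J. V\'iquez, Derivatives along a curve and the functional stochastic calculus, arXiv:2604.10705 (2026).

\bibitem{Ka} R. L. Karandikar, On pathwise stochastic integration, \emph{Stochastic Process. Appl.} 57 (1995), 11--18.

\bibitem{MT} M. Mania and R. Tevzadze, On change of variable formulas for non-anticipative functionals, arXiv:1903.11571 (2019).

\bibitem{MZ} P.-A. Meyer and W. A. Zheng, Tightness criteria for laws of semimartingales, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 20 (1984), 353--372.

\bibitem{Nu} M. Nutz, Pathwise construction of stochastic integrals, \emph{Electron. Commun. Probab.} 17 (2012), no. 24.

\bibitem{Pr} P. Protter, \emph{Stochastic Integration and Differential Equations}, 2nd ed., Springer, 2005.

\bibitem{Wh} H. Whitney, Analytic extensions of differentiable functions defined in closed sets, \emph{Trans. Amer. Math. Soc.} 36 (1934), 63--89.

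\end{thebibliography}

\end{document}
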